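# A gap theorem for cellular covers of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farjoun, Göbel, Segev and Shelah showed that a group can have a proper class of cellular covers. We determine when this happens, for arbitrary groups. If $0^\sharp$ does not exist, then either every cellular cover of $M$ has cardinality at most $|M|^{\aleph_0}$, or $M$ has a proper class of covers. The second alternative is detected by a rank-one subgroup in the kernel of a single cover. The same dichotomy holds for surjective covers, where we show that it fails if there is a strongly compact cardinal. In ZFC alone, a countable reduced abelian group with one non-injective cover has a proper class of covers.

## 1. Introduction

A homomorphism $c:G\to M$ is a *cellular cover*, or simply a *cover*, if it induces a bijection $\operatorname{Hom}(G,G)\to\operatorname{Hom}(G,M)$. The covers of $M$ are its cellular approximations $\mathrm{cell}_AM\to M$. The question behind [FGSS] is:

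> For which groups $M$ do the covers of $M$ form a set, up to isomorphism, and how large can they then be?

### Previous results

The results known to me, cited from memory apart from [FGSS], concern special families.

* The covers form a set if $M$ is finite, finitely generated nilpotent, or divisible abelian [FGS, CFGS].
* There are abelian groups $M$ with $\operatorname{End}M=\mathbb Z$ that have a proper class of covers [FGSS].
* Fuchs and Göbel [FG] obtained arbitrarily large covers of rank-one torsion-free groups of non-idempotent type. Göbel, Rodríguez and Strüngmann [GRS] obtained them for cotorsion-free modules satisfying rigidity conditions.
* Free abelian kernels have cardinality at most $|M|$ [FGSS]. Every cotorsion-free group is the kernel of a cover of some abelian group [BD].

I know of no earlier criterion or dichotomy for arbitrary groups, or even for arbitrary countable abelian groups.

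### New results

For an abelian group $X$, write $\widehat X=\varprojlim X/nX$.

**Definition.** A cover $G\to M$ with kernel $K$ is **flexible** if some group $T$ with $0\ne T\subsetneq\mathbb Q$ embeds in $K$ and lies in the image of a homomorphism $G\to\widehat T$.

For an infinite cardinal $\kappa$, consider the following principle.

> $\mathsf F(\kappa)$: For arbitrarily large $\mu$ there is a family of $2^\mu$ countably infinite subsets of $\mu$, any at most $\kappa$ of which can be made pairwise disjoint by deleting finitely many points from each.

The principle $\mathsf F(\aleph_0)$ is a theorem of ZFC. Take a strong limit cardinal $\mu$ of cofinality $\omega$ and use the $\mu^{\aleph_0}=2^\mu$ branches of the tree $\mu^{<\omega}$.

Let $\mathsf F$ assert $\mathsf F(\kappa)$ for all $\kappa$. It holds if $0^\sharp$ does not exist, and in particular if $V=L$. Indeed, for $\mu$ as above, Jensen's covering theorem then gives $2^\mu=\mu^+$ and $\square_\mu$. By a result of Shelah, $\square_\mu$ yields $\mu^+$ countably infinite subsets of $\mu$, any $\mu$ of which can be made disjoint in this way (the principle $\mathrm{ADS}_\mu$; see [CFM]).

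**Theorem A (gap theorem).** *Assume $\mathsf F$. For any groups $N\le M$, the following are equivalent.*

1. *$M$ has a proper class of covers with image $N$.*
2. *$M$ has a cover with image $N$ and cardinality greater than $|N|^{\aleph_0}$.*
3. *$M$ has a flexible cover with image $N$.*

*In particular, either all covers of $M$ have cardinality at most $|M|^{\aleph_0}$, or they form a proper class. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold in ZFC.*

The bound is sharp in every infinite cardinality $\mathfrak m$. The divisible group $M=\mathbb Z(p^\infty)^{(\mathfrak m)}$ has only a set of covers, and its cover $\operatorname{Hom}(\mathbb Q,M)\to M$ has cardinality $\mathfrak m^{\aleph_0}$.

**Theorem B (abelian groups).** *Let $M=M_r\oplus M_d$ be abelian, with $M_r$ reduced and $M_d$ divisible. Assume that $M_r$ is countable or that $\mathsf F$ holds. Then the covers of $M$ form a set if and only if every cover of $M_r$ is injective.*

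Thus, for reduced abelian groups, a single nonzero kernel already forces the phenomenon found in [FGSS].

**Theorem C (finitely presented groups, in ZFC).** *Let $M$ be finitely presented, with $\operatorname{Hom}(\mathbb Z_{(p)},M)$ trivial for infinitely many primes $p$. Then $M$ has a proper class of surjective covers if and only if its rational Betti numbers satisfy $b_1(M)=0<b_2(M)$.*

This applies, for example, to all hyperbolic groups and all virtually polycyclic groups.

Finally, the set-theoretic hypothesis in Theorem A cannot be dropped.

**Theorem D (independence).** *If there is a strongly compact cardinal, then some group $M$ has only a set of surjective covers, one of which has cardinality greater than $|M|^{\aleph_0}$.*

So the equivalence in Theorem A is independent of ZFC, provided a strongly compact cardinal is consistent.

Maps act on the left, and $\mathbb Z_p$ denotes the $p$-adic integers. Standard facts about abelian groups are in [Fu]. In particular, if $X$ is reduced and torsion-free, then $X$ is pure in $\widehat X$ with divisible quotient, and $\widehat X$ is reduced, torsion-free and pure-injective.

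## 2. Lifting

Fix a cover $c:G\to M$ with kernel $K$. Call a group $D$ **liftable** if $\operatorname{Hom}(D,G)\to\operatorname{Hom}(D,M)$ is bijective. This implies $\operatorname{Hom}(D,K)=0$. The group $G$ is liftable, and retracts of liftable groups are liftable.

**Lemma 2.1.** *Let $D$ be liftable.*

(a) *If $\tilde\varphi$ lifts $\varphi:D\to M$ and $c(g)$ centralizes $\varphi(D)$, then $g$ centralizes $\tilde\varphi(D)$.*

(b) *$X\otimes D_{\rm ab}$ is liftable for every abelian group $X$.*

*Proof.* (a) The conjugate of $\tilde\varphi$ by $g$ is another lift of $\varphi$, so it equals $\tilde\varphi$.

(b) A map $f:X\otimes D_{\rm ab}\to M$ gives maps $f_x:D\to M$ for $x\in X$. By (a), all values of their lifts $\tilde f_x$ commute with one another. By uniqueness, $\tilde f_{x+x'}$ is the pointwise product of $\tilde f_x$ and $\tilde f_{x'}$. Hence these maps define the unique lift of $f$. ∎

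In particular, $K$ is central, and $G$ is abelian if $M$ is. Conversely, a map $G\to M$ with central kernel $K$ is a cover if $\operatorname{Hom}(G,K)=0$ and every map $G\to M$ lifts.

**Lemma 2.2.** *If $M=M_1\times M_2$, then $c$ is a product of covers $G_i\to M_i$.*

*Proof.* Lift the two projections to endomorphisms of $G$. Their images commute by Lemma 2.1(a). By uniqueness of lifts, they are orthogonal idempotents whose pointwise product is the identity. Thus $c$ splits as a product. Each factor $G_i$ is liftable, so $G_i\to M_i$ is a cover. ∎

**Lemma 2.3.** *Let $\sigma$ be a nonempty set of primes and $R=\prod_{p\in\sigma}\mathbb Z_p$. Suppose that for each $p\in\sigma$ some map $G\to\mathbb Z_p$ takes a unit value. Then all $\mathbb Z_p$-modules with $p\in\sigma$ are liftable, and $\operatorname{Hom}(R,K)=0$.*

*Proof.* Each such module $X$ is a retract of $X\otimes G_{\rm ab}$. Since $G_{\rm ab}$ is not torsion, the same holds for $X=\mathbb Q$. Thus $\operatorname{Hom}(\mathbb Z_p,K)=\operatorname{Hom}(\mathbb Q,K)=0$. Finally, $R/\bigoplus_{p\in\sigma}\mathbb Z_p$ is a $\mathbb Q$-vector space. ∎

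## 3. Large covers are flexible

**Proposition 3.1.** *If $c:G\to M$ is a cover and $|G|>|c(G)|^{\aleph_0}$, then $c$ is flexible.*

*Proof.* A cover with trivial image is trivial. Hence $\mathfrak m=|c(G)|^{\aleph_0}$ is infinite, and $\mathfrak m^{\aleph_0}=\mathfrak m$. Choose $G_1\le G$ with $|G_1|\le\mathfrak m$ and $G=G_1K$.

By adjoining solutions in $\omega_1$ steps, find a subgroup $K_0$ with $K\cap G_1\le K_0\le K$ and $|K_0|\le\mathfrak m$ having the following property. Every countable system of $\mathbb Z$-linear equations with constants in $K_0$ that is solvable in $K$ is solvable in $K_0$. Then
$$D:=K/K_0\cong G/G_1K_0$$
is a nonzero quotient of $G$, so $\operatorname{Hom}(D,K)=0$.

Every countable subgroup of $D$ lifts isomorphically into $K$. To see this, choose representatives $k_j\in K$ of its elements. The relations of the subgroup give a countable system with constants in $K_0$, solved by the $k_j$. If $(k_j')$ is a solution in $K_0$, the elements $k_j-k_j'$ give the lift.

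Therefore $D$ has no nonzero countable direct summand. An abelian group with nonzero torsion has a nonzero cyclic or Prüfer summand, and divisible subgroups are summands. So $D$ is torsion-free and reduced.

Let $T$ be a pure rank-one subgroup of $D$. Then $T\not\cong\mathbb Q$, and $T$ embeds in $K$. By pure-injectivity, $T\to\widehat T$ extends to $D$. Compose this extension with $G\to D$. ∎

## 4. The main construction

We will enlarge a flexible cover by attaching a large abelian group to its kernel. Since $M$ is arbitrary, we cannot prevent the new group from mapping nontrivially to $M$. Instead, we force all such maps to factor through a liftable group. This is property (E2) below.

The rigidity part of the proof follows the step-lemma method of Corner, Shelah and Göbel (see [CG]). The use of almost disjoint families to obtain local freeness is due to Shelah.

Fix $0\ne T\subsetneq\mathbb Q$ and put
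$$\sigma=\{p:pT\ne T\},\qquad \Lambda=\mathbb Z[1/q:q\notin\sigma],\qquad R=\prod_{p\in\sigma}\mathbb Z_p .$$
Identify $\widehat T$ with $R$. Then $T$ is a pure dense $\Lambda$-submodule of $R$. Fix $0\ne t_0\in T$. All its components in $R$ are nonzero.

**Theorem 4.1.** *Assume $\mathsf F(\kappa)$. Let $\mathfrak a$ be an ideal of $R$ containing $T$. Let $Y$ be a torsion-free abelian group and put $S=Y\otimes T$. Suppose that $\operatorname{Hom}(R,S)=0$ and that the natural map $Y\to\operatorname{Hom}(T,S)$ is bijective.*

*For every cardinal $\chi$ there are a direct sum $B$ of copies of $T$, a subgroup $E\le\mathfrak a\widehat B$, and an embedding $T\le E$, such that $W=E/T$ is torsion-free, $|W|>\chi$, and:*

**(E1)** *Every subgroup of $Y\otimes W$ of size at most $\kappa$ embeds in a direct product of copies of $S$.*

**(E2)** *Every map from $E$ to an abelian group of size at most $\chi$ extends to $\mathfrak a\widehat B$.*

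**(E3)** *Every map $E\to Y\otimes W$ has the form $x\mapsto y\otimes(x+T)$ for some $y\in Y$.*

*Proof.* Enlarge $\chi$ so that it is infinite and $\chi^{\aleph_0}=\chi$. Choose $\mu\ge\chi^++|Y|$ and a family $\mathcal A$ witnessing $\mathsf F(\kappa)$ on $\mu$. Distinct members of $\mathcal A$ have finite intersection.

Let $I=\mu\times\chi^+$. The *level* of $(\alpha,\nu)\in I$ is $\nu$. Put $*=(0,0)$. Let $F=\Lambda^{(I)}$ have basis $(x_i)$, and set
$$B=T\otimes F=T^{(I)},\qquad U=\mathfrak a\widehat B .$$
We regard $F$ and $B$ as subgroups of $\widehat B\subseteq R^I$. Since $\mathfrak a$ is dense, $R/\mathfrak a$ is a $\mathbb Q$-algebra. Hence $U$ is pure in $\widehat B$, and $U/B$ is a $\mathbb Q$-vector space.

The group $S$ is torsion-free, and it is reduced because $\mathbb Q$ is a quotient group of $R$. Let $\Omega\subseteq\widehat S^{\,I}$ be the completion of $Y\otimes B=S^{(I)}$. Elements of $\widehat B$ and $\Omega$ have countable support. Every map $B\to\Omega$ extends uniquely to an $R$-linear map on $\widehat B$, which we denote by the same letter.

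Write $Y_{\mathbb Q}=\mathbb Q\otimes Y$. For $y\in Y_{\mathbb Q}$ and $u\in\widehat B$, we thus have an element $yu\in\mathbb Q\otimes\Omega$, computed coordinatewise. Let $\bar u$ be $u$ with its $*$-coordinate replaced by zero.

### Step 1. Series

A *series on* $a=\{\alpha_1,\alpha_2,\dots\}\in\mathcal A$ is an element
$$w=\sum_{n\ge1}r_n(v_n+x_{i_n}-x_{j_n})\in\widehat B \tag{1}$$
satisfying the following conditions.

* $0\ne r_n\in T$, $r_n\to0$, and $v_n\in F$.
* $i_n,j_n\in\{\alpha_n\}\times\chi^+$.
* The level of $i_n$ exceeds that of $j_n$. The latter is positive and exceeds the levels of all indices occurring in any $v_m$.

The *tail* of $w$ is $\{i_n:n\ge 1\}$. Note that $w(i_n)=r_n$.

*Claim.* For every $u\in U$ and every colouring $\gamma:I\to\chi$, each $a\in\mathcal A$ carries a series $w\in U$ with
$$\sum r_nv_n=u,\qquad \gamma(i_n)=\gamma(j_n)\quad\text{for all }n. \tag{2}$$

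Finitely generated ideals of $R$ are principal. So there is $s\in\mathfrak a$ with $u\in s\widehat B$ and $t_0\in sR$. The $p$-adic valuations $k_p$ of $s$ are finite. The submodule $s\widehat B=\prod_{p\in\sigma}p^{k_p}\widehat B_p$ is closed, where $\widehat B_p$ is the $p$-adic completion.

We check that $B\cap s\widehat B$ is dense in $s\widehat B$. Let $x\in s\widehat B$. Let $m$ be a positive integer such that $p^{k_p}\mid m$ whenever $p\in\sigma$ divides $m$; every positive integer divides such an $m$. Choose $b\in B$ with $x-b\in m\widehat B$. A positive multiple of $b$ lies in $t_0F$, so $b$ has finite order $d$ modulo $s\widehat B$. By the choice of $m$, the order $d$ is prime to $m$. Choose a multiple $e$ of $d$ with $e\equiv1\pmod m$. Then $eb\in B\cap s\widehat B$ and $x-eb\in m\widehat B$.

Thus $u=\sum b_n$ with $b_n\in B\cap s\widehat B$ and $b_n\to0$. Write $b_n=r_nv_n$, where $r_n$ generates the $\Lambda$-span of the coordinates of $b_n$. If $b_n=0$, take instead $r_n=n!\,t_0$ and $v_n=0$. Then $r_n\in T\cap sR$ and $r_n\to0$.

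The $v_n$ involve only countably many levels, and there are only $\chi$ colours. So we can choose $i_n,j_n$ as required. The resulting series lies in $s\widehat B\subseteq U$, which proves the claim.

### Step 2. The recursion

There are two kinds of tasks:

(i) pairs $(u,\gamma)$ with $u\in U$ and $\gamma:I\to\chi$;

(ii) maps $h:B\to\Omega$ that are not of the form $b\mapsto y\bar b$ with $y\in Y_{\mathbb Q}$.

There are $2^\mu$ tasks. Enumerate them in order type $2^\mu$. At stage $\xi$ we choose a series $w_\xi\in U$ on some $a_\xi\in\mathcal A$, and we may *reserve* one countable subset of $I$.

Say that $a\in\mathcal A$ *avoids* a countable set $C\subseteq I$ if it has finite intersection with the projection of $C$ to $\mu$. The tail of any series on $a$ then meets $C$ finitely. At most $2^{\aleph_0}$ members of $\mathcal A$ fail to avoid a given $C$. We can therefore always require $a_\xi$ to avoid the supports of all earlier series, all sets reserved earlier, and finitely many further countable sets.

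Put
$$P_\xi=Y_{\mathbb Q}\bar B+\sum_{\eta<\xi}Y_{\mathbb Q}\bar w_\eta\ \subseteq\ \mathbb Q\otimes\Omega ,$$
where $Y_{\mathbb Q}\bar B=(\mathbb Q\otimes S)^{(I\setminus\{*\})}$. Avoidance gives a leading-term rule. If $z=z_0+\sum_{\eta\le\zeta}y_\eta\bar w_\eta$ is a finite sum with $z_0\in Y_{\mathbb Q}\bar B$, then
$$z(i_n^\zeta)=y_\zeta r_n^\zeta\quad\text{for almost all }n. \tag{3}$$
Here superscripts indicate the data of $w_\zeta$.

We will use the following consequence:
$$Rz\subseteq P_\xi\ \Longrightarrow\ z=0. \tag{4}$$

To prove it, suppose $z\ne0$ and $Rz\subseteq P_\xi$. For $\rho\in R$, the support of $\rho z$ lies in that of $z$. If $z\in Y_{\mathbb Q}\bar B$, then (3) shows that every $\rho z$ lies in $Y_{\mathbb Q}\bar B$. In this case let $s$ be a nonzero coordinate of $z$.

Otherwise, let $\zeta$ be the largest index with $y_\zeta\ne0$ in an expression for $z$. By (3), no larger index occurs in an expression for $\rho z$. Hence $\rho y_\zeta r_n^\zeta\in\mathbb Q\otimes S$ for almost all $n$. In this case put $s=y_\zeta r_1^\zeta$, and recall that the $r_n^\zeta$ are rational multiples of each other.

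In both cases $s\ne0$ and $Rs\subseteq\mathbb Q\otimes S$. Multiplying by an integer, we may assume $s\in S$. Purity of $S$ in $\widehat S$ gives $Rs\subseteq S$, contradicting $\operatorname{Hom}(R,S)=0$. This proves (4).

**At a task $(u,\gamma)$**, choose $w_\xi$ satisfying (2).

**At a task $h$**, first choose $b_1,b_2\in t_0F$ such that no $y\in Y_{\mathbb Q}$ satisfies both $h(b_1)=y\bar b_1$ and $h(b_2)=y\bar b_2$. This is possible: if $\bar b_1\ne0$, at most one $y$ works for $b_1$, and that $y$ fails somewhere on $t_0F$.

Let $a_\xi$ also avoid the supports of $h(b_1)$ and $h(b_2)$. Choose a series
$$t=\sum n!\,t_0(x_{i_n}-x_{j_n})$$
on $a_\xi$ with all levels above those occurring in $b_1,b_2$. Every $\rho\in R$ has the form $\sum n!\,m_n$ with $m_n\in\mathbb Z$. So each element $t+\rho b_k$ is a series on $a_\xi$ lying in $U$.

We claim that one of these elements $w$ satisfies
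$$h(w)\notin P_\xi+Y_{\mathbb Q}\bar w. \tag{5}$$
Suppose not. Then $h(t)-yt\in P_\xi$ for some $y\in Y_{\mathbb Q}$. Choose $b\in\{b_1,b_2\}$ with $z=h(b)-y\bar b\ne0$. For each $\rho\in R$ there is $y_\rho$ with $h(t+\rho b)-y_\rho(t+\rho\bar b)\in P_\xi$. Subtracting gives
$$\rho\bigl(h(b)-y_\rho\bar b\bigr)+(y-y_\rho)t\in P_\xi .$$
The first term, and each element of $P_\xi$, vanishes at almost all $i_n$. Hence $y_\rho=y$. Thus $Rz\subseteq P_\xi$, contradicting (4).

Choose $w_\xi$ satisfying (5), and reserve the support of $h(w_\xi)$. Every later tail meets this support finitely. So (3) and (5) give
$$h(w_\xi)\notin P:=\bigcup_\eta P_\eta . \tag{6}$$

Finally, let $E$ be the pure closure of $B+\sum_\xi\mathbb Zw_\xi$ in $\widehat B$. Then $E\le U$ and $|E|=2^\mu$. Embed $T$ in $E$ as $Tx_*$.

### Step 3. Proof of (E1)

Let $J$ be a set of at most $\kappa$ stages, and let $E_J$ be the pure closure of $B+\sum_{\xi\in J}\mathbb Zw_\xi$. By the choice of $\mathcal A$, there are integers $n(\xi)$ such that the indices $i_n^\xi$, for $\xi\in J$ and $n\ge n(\xi)$, are all distinct.

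For these indices, replace the basis vector $x_{i_n^\xi}$ by
$$v_n^\xi+x_{i_n^\xi}-x_{j_n^\xi}.$$
Each replacement adds only vectors of lower level. By induction on levels, the result is a new basis of $F$, still containing $x_*$.

In this basis all coordinates of each $w_\xi$ with $\xi\in J$ lie in $T$. Since $T$ is pure in $R$, we have $E_J\subseteq T^I$ in the new coordinates. In particular, $E\cap Rx_*=Tx_*$. Thus $W\cong\bar E$, which is torsion-free.

The new coordinates also give injections
$$Y\otimes\bar E_J\hookrightarrow Y\otimes T^{I\setminus\{*\}}\hookrightarrow S^{I\setminus\{*\}}.$$
Both maps are injective because $Y$ is a directed union of finitely generated free groups. Every subgroup of $Y\otimes W$ of size at most $\kappa$ lies in some $Y\otimes\bar E_J$, so (E1) follows.

The displayed composite factors through the natural map $Y\otimes\bar E_J\to\Omega$. Hence $Y\otimes W\to\Omega$ is injective. Its image lies in $P$.

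### Step 4. Proof of (E2)

Let $f:E\to X$ with $|X|\le\chi$. Colour $i\in I$ by the map $T\to X$, $r\mapsto f(rx_i)$. There are at most $\chi^{\aleph_0}=\chi$ colours, so this defines a colouring $\gamma:I\to\chi$.

Choose representatives $u$ for a basis of the $\mathbb Q$-vector space $U/E$. For each $u$, the task $(u,\gamma)$ gives
$$u+t_u\in E,\qquad t_u=\sum r_n(x_{i_n}-x_{j_n}).$$
The map $f$ vanishes on the direct summand $B_u=\bigoplus_nT(x_{i_n}-x_{j_n})$ of $B$.

Let $L_u$ be the pure closure of $B_u+\mathbb Zt_u$ in $U$. Then $L_u/B_u\cong\mathbb Q$, and this group maps isomorphically onto the line spanned by $u$ in $U/E$. Hence
$$U/E=\bigoplus_u L_u/B_u .$$
We can therefore extend $f$ to $U$ by declaring it to be zero on every $L_u$.

### Step 5. Proof of (E3)

Let $f:E\to Y\otimes W\subseteq\Omega$, and put $h=f|_B$. The extension of $h$ to $\widehat B$ agrees with $f$ on $E$, since $E/B$ is divisible and $\Omega$ is reduced.

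By (6), $h$ was not a task. So $f(x)=y\bar x$ for some $y\in Y_{\mathbb Q}$. Evaluating on $Tx_i$ with $i\ne*$ gives $yT\subseteq(\mathbb Q\otimes S)\cap\widehat S=S$. Therefore $y\in\operatorname{Hom}(T,S)=Y$. ∎

## 5. Enlarging a cover

Keep the notation $T,R,\mathfrak a$ of Section 4.

**Proposition 5.1.** *Let $c:G\to M$ be a cover with kernel $K$. Suppose that:*

* *$T$ embeds in $K$, and $\operatorname{Hom}(R,K)=0$;*
* *$\mathfrak a\widehat B$ is liftable for every direct sum $B$ of copies of $T$.*

*Let $S$ be the sum of the images of all maps $T\to K$. If $\mathsf F(\kappa)$ holds for some infinite $\kappa\ge|G/S|$, then $c$ extends to arbitrarily large covers with the same image.*

*Proof.* Put $Y=\operatorname{Hom}(T,K)\ne0$. A proper quotient of $T$ is a direct sum of Prüfer groups and cyclic $p$-groups with $p\in\sigma$. Each of these summands is a quotient group of $R$. So every nonzero map $T\to K$ is injective, and $Y$ is torsion-free.

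Since $T$ is locally cyclic, every element of $Y\otimes T$ is an elementary tensor. Evaluation therefore identifies $Y\otimes T$ with $S$. Also $\operatorname{Hom}(T,S)=Y$ and $\operatorname{Hom}(R,S)=0$.

Apply Theorem 4.1 with any $\chi\ge|G|+|M|$. By (E2), every map $E\to M$ or $E\to K$ extends to the liftable group $\mathfrak a\widehat B$. Hence every map $E\to M$ lifts, and $\operatorname{Hom}(E,K)=0$. So $E$ is liftable, and by Lemma 2.1 so is $L:=Y\otimes E$.

The group $S$ is a subgroup of $L$ and a central subgroup of $G$. Form the central product
$$G'=(G\times L)/\{(s,-s):s\in S\}.$$
Extend $c$ to $c':G'\to M$ by making it trivial on $L$. Its kernel $K'=K+L$ is central, its image is $c(G)$, and $|G'|>\chi$. We show that $c'$ is a cover.

*Every map $\varphi:G'\to M$ lifts.* Let $\alpha:G\to G$ and $\beta:L\to G$ lift the restrictions of $\varphi$. Their images commute by Lemma 2.1(a). So $\delta(s)=\alpha(s)\beta(s)^{-1}$ defines a homomorphism $S\to K$.

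Define $d\in\operatorname{End}Y$ by $d(y)=\delta\circ y$. Then $\delta=d\otimes1_T$. The homomorphism
$$L\to G',\qquad x\mapsto\beta(x)\cdot(d\otimes1_E)(x)$$
agrees with $\alpha$ on $S$, and its image commutes with $\alpha(G)$. Together with $\alpha$, it defines a lift of $\varphi$.

*Every map $f:G'\to K'$ is zero.* Let $\pi:G'\to G'/G=Y\otimes W$ be the quotient map. By (E3), there is $d\in\operatorname{End}Y$ such that $\pi f$ and $(d\otimes1_W)\pi$ agree on $L$.

Their difference factors through $G'/L=G/S$. By (E1), its image embeds in a product of copies of $S\le K$. Since $\operatorname{Hom}(G,K)=0$, the difference is zero. Thus $\pi f(G)=0$, so $f(G)\subseteq K$, and therefore $f|_G=0$.

The map $f|_L-d\otimes1_E$ also takes values in $K$. It is zero because $L$ is liftable. Restricting to $S$ gives $d\otimes1_T=0$. Hence $d=0$ and $f=0$. ∎

**Proof of Theorem A.** The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(3)$ is Proposition 3.1.

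For $(3)\Rightarrow(1)$, let $T$ and $\theta:G\to\widehat T=R$ witness flexibility. The image of $\theta$ is dense, so $\operatorname{Hom}(R,K)=0$ by Lemma 2.3. Consequently no $R$-module has a nonzero additive map to $K$.

Let $\mathfrak a$ be the ideal generated by $\theta(G)$. It contains $T$. For any direct sum $B$ of copies of $T$, the map $\theta$ induces an $R$-linear surjection
$$\widehat B\otimes G_{\rm ab}\longrightarrow\mathfrak a\widehat B$$
whose domain is liftable. Given a map $\mathfrak a\widehat B\to M$, lift its composite with this surjection. The lift sends the kernel of the surjection, an $R$-module, into $K$, so it vanishes there. It therefore descends to $\mathfrak a\widehat B$. It is unique because $\operatorname{Hom}(\mathfrak a\widehat B,K)=0$.

Thus $\mathfrak a\widehat B$ is liftable, and Proposition 5.1 applies. ∎

## 6. Abelian groups and finitely presented groups

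We use the fact that the kernel of a cover of an abelian group is torsion-free and reduced [FGS, Theorem 4.7]. Write $tG$ for the torsion subgroup of an abelian group $G$.

**Lemma 6.1.** *If $c:G\to M$ is a cover of a reduced abelian group, its kernel $K$ embeds as a pure subgroup of $G/tG$.*

*Proof.* Fix a prime $p$. Suppose first that $p^nG=p^{n+1}G$ for some $n$. Given $k\in K$, choose elements $g_j\in p^nG$ with $g_0=p^nk$ and $pg_{j+1}=g_j$. Their images in $M$ generate a quotient of $\mathbb Z(p^\infty)$, so they vanish. Thus $g_{n+1}\in K$ and $k=pg_{n+1}$. So $K$ is $p$-divisible, and its image is $p$-pure.

Otherwise, $G/p^nG$ has a summand $\mathbb Z/p^n$ for every $n$. These cyclic groups are liftable by Lemma 2.1(b). Hence $c(tG)$ contains all elements of $p$-power order in $M$. Therefore $M/c(tG)$ has no $p$-torsion, and neither does its subgroup $G/(K+tG)$. ∎

**Proof of Theorem B.** Suppose all covers of $M_r$ are injective. The covers of $M_d$ form a set [CFGS], so those of $M$ do too, by Lemma 2.2.

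Conversely, if $G\to M_r$ is a cover, then so is $G\oplus M_d\to M$. Indeed, $M_d$ has no nonzero maps to the kernel or to $M_r$, and maps into $M_d$ lift trivially. So it suffices to enlarge a cover $G\to M_r$ with kernel $K\ne0$.

Assume $\mathsf F$. A pure rank-one subgroup $T\le K$ is reduced, and it is pure in $G/tG$ by Lemma 6.1. Thus $T\to\widehat T$ extends to $G$. The cover is flexible, and Theorem A applies.

Now assume only that $M_r$ is countable. Put
$$\sigma=\{p:pK\ne K\}\ne\varnothing,\qquad T=\mathbb Z[1/q:q\notin\sigma],\qquad \mathfrak a=R.$$
Then $K$ is a torsion-free module over the ring $T$. So $T$ embeds in $K$, and $S=K$ in Proposition 5.1. For $p\in\sigma$, Lemma 6.1 shows that $G/tG$ is not $p$-divisible. It therefore has a map to $\mathbb Z_p$ taking a unit value. Lemma 2.3 gives $\operatorname{Hom}(R,K)=0$.

Let $f:\widehat B\to M_r$ have image $X$. Since $X$ is countable, the Baire category theorem shows that the closure of $\ker f$ contains $n\widehat B$ for some $n\ge1$. Thus $nX\subseteq mX$ for every $m\ge 1$. So $nX$ is divisible, and hence zero.

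It follows that $f$ factors through $\widehat B/n\widehat B$, a finite direct sum of $\mathbb Z_p$-modules with $p\in\sigma$. By Lemma 2.3, $f$ lifts. The lift is unique since $\operatorname{Hom}(R,K)=0$.

As $G/S$ is countable, Proposition 5.1 applies with $\mathsf F(\aleph_0)$, which holds in ZFC. ∎

**Proof of Theorem C.** Let $G\to M$ be a surjective cover with kernel $K$. If $b_1(M)>0$, then $G$ maps onto $\mathbb Z$, so $\operatorname{Hom}(G,K)=0$ forces $K=0$.

If $b_1(M)=b_2(M)=0$, choose $n\ge1$ annihilating $H_1(M)$ and $H_2(M)$. It annihilates the kernel and cokernel of $K\to G_{\rm ab}$, by the five-term exact sequence. Hence multiplication by $n^2$ on $K$ extends to a map $G\to K$, and so $n^2K=0$. The cover is not flexible, and Proposition 3.1 bounds its size.

Suppose $b_1(M)=0<b_2(M)$. Choose $p\nmid|H_1(M)|$ with $\operatorname{Hom}(\mathbb Z_{(p)},M)$ trivial. Theorem 4.1, with $T=Y=\mathbb Z_{(p)}$, $\mathfrak a=R$ and $\kappa=\aleph_0$, gives arbitrarily large torsion-free groups $W$ with $\operatorname{End}W=\mathbb Z_{(p)}$.

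Put $H=H_2(M)/\text{torsion}$ and $K=H\otimes W$, and fix $0\ne w\in W$. By universal coefficients, $H^2(M,K)=\operatorname{Hom}(H,K)$. Let $G$ be the central extension with class $x\mapsto x\otimes w$.

Every map $G\to M$ kills the $\mathbb Z_{(p)}$-module $K$, so it comes from an endomorphism $\varphi$ of $M$. Pulling the extension class back by $\varphi$ has the same effect as pushing it forward by $\varphi_*\otimes1_W$. Hence $\varphi$ lifts.

A map $G\to K$ restricts on $K\cong W^{b_2(M)}$ to a matrix over $\mathbb Z_{(p)}$. This matrix kills $H\otimes w\subseteq[G,G]$, so it is zero. The map then factors through the finite group $H_1(M)$ and vanishes. Thus $G\to M$ is a cover. ∎

## 7. Failure above a strongly compact cardinal

We prove Theorem D. Let $\kappa$ be strongly compact, and write $X^*=\operatorname{Hom}(X,\mathbb Z)$.

We use the Łoś–Eda theorem [EM, Chapter III]. It says that $(\mathbb Z^J)^*$ is free on the maps $\lim_{\mathcal U}$, where $\mathcal U$ ranges over the countably complete ultrafilters on $J$. For $|J|\le\aleph_1$, all these ultrafilters are principal.

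### Step 1. An abelian factor that restricts kernels

Let $A$ be the direct sum of representatives of all isomorphism types of abelian groups $X$ with $|X|<\kappa$ and $X^*=0$. Then $|A|\le\kappa$ and $A^*=0$. For an abelian group $K$ we have:

> $(\dagger)$ If $\operatorname{Hom}(A,K)=0$, then every nonzero subgroup of $K$ has nonzero dual.

This use of strong compactness goes back to Dugas [Du]. To prove it, suppose $0\ne X\le K$ and $X^*=0$. Each $x\in X$ lies in a subgroup of size less than $\kappa$ all of whose functionals kill $x$. Otherwise, choose for each $s\in\mathcal P_\kappa(X)$ a functional on $\langle s,x\rangle$ not killing $x$. Their limit along a fine $\kappa$-complete ultrafilter would be a nonzero functional on $X$. Closing off in $\omega$ steps now gives a nonzero subgroup of size less than $\kappa$ with zero dual. This subgroup is a quotient of $A$, a contradiction.

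**Lemma 7.1.** *Every surjective cover of $A$ is an isomorphism.*

*Proof.* Suppose $G\to A$ is a surjective cover with kernel $K\ne0$. By $(\dagger)$, $K$ has a summand $\mathbb Z$, so $G^*=0$. The connecting map embeds $K^*$ as a nonzero torsion-free subgroup $L\le\operatorname{Ext}(A,\mathbb Z)$. Since endomorphisms of $A$ lift to $G$, the subgroup $L$ is stable under pullback by them.

Choose $e\in L$ whose restriction $e_X$ to one of the defining summands $X$ is nonzero. Projecting onto $X$ shows that $e_X$ has infinite order. Let $0\to\mathbb Z\to X'\to X\to0$ represent $2e_X$. In the exact sequence
$$0\to(X')^*\to\mathbb Z\to\operatorname{Ext}(X,\mathbb Z)\to\operatorname{Ext}(X',\mathbb Z),$$
the element $1$ maps to $2e_X$. Hence $(X')^*=0$, so $X'$ is isomorphic to a defining summand of $A$. Moreover, the pullback of $e_X$ to $X'$ has order exactly $2$.

Pulling $e$ back along $A\to X'\to X\to A$ now gives an element of order $2$ in $L$, a contradiction. ∎

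### Step 2. A large cover

Choose a strong limit cardinal $\lambda>\kappa$ of cofinality $\omega_1$. Then
$$\lambda^{\aleph_0}=\lambda<\lambda^{\aleph_1}=2^\lambda .$$
Let $\Gamma=\mathbb Z^2\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by $-1$. Let $\Pi$ be the restricted direct product of copies $\Gamma_i$ of $\Gamma$, for $i<\lambda$. Put
$$M=\Pi\times A .$$
Then $|M|^{\aleph_0}=\lambda$. We construct a surjective cover of size $2^\lambda$.

Give $\mathbb Z^2\times\mathbb Z$ the multiplication
$$(v,k)(v',k')=(v+v',\,k+k'+\det(v,v')),$$
and let $s$ act by $(v,k)\mapsto(-v,k)$. The semidirect product $\widetilde\Gamma$ is a central extension of $\Gamma$ by $\mathbb Z$. It is finitely generated and has finite abelianization. We need three elementary facts.

* The centralizer of a nontrivial element of $\Gamma$ is $\mathbb Z^2$ or has order $2$. So nonabelian subgroups have trivial centralizer.
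* Every involution $vs\in\Gamma$ lifts to the involution $(v,0)s$.
* Every endomorphism of $\Gamma$ with nonabelian image lifts to $\widetilde\Gamma$. It has the form $v\mapsto Cv$, $s\mapsto us$, with $C$ an integer matrix and $u\in\mathbb Z^2$. A lift is
$$(v,k)\mapsto\bigl(Cv,\ k\det C+\det(u,Cv)\bigr),\qquad s\mapsto(u,0)s.$$

Let $\widetilde\Pi\le\widetilde\Gamma^{\lambda}$ consist of the elements with support of size at most $\aleph_1$ and only finitely many coordinates outside the central $\mathbb Z$. Put $G=\widetilde\Pi\times A$. The natural surjection $G\to M$ has kernel
$$K_1=\{x\in\mathbb Z^\lambda:|\operatorname{supp}x|\le\aleph_1\},$$
of cardinality $2^\lambda$.

A map $G\to\mathbb Z$ kills $A$ and each coordinate group $\widetilde\Gamma_i$. By the Łoś–Eda theorem it then kills $K_1$, so it is zero. Hence $\operatorname{Hom}(G,K_1)=0$.

Maps $G\to A$ lift trivially. Let $\varphi:G\to\Pi$ have coordinates $\varphi_j$. If $\varphi_j$ has abelian image, that image has order at most $2$, since $G^*=0$. Lift it to $\psi_j:G\to\widetilde\Gamma$ with the same kernel.

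If $\varphi_j$ has nonabelian image, it kills the central subgroup $K_1\times A$ and so factors through $\Pi$. Some factor $\Gamma_{i(j)}$ has nonabelian image, and then all other factors are killed. Lift $\varphi_j$ to a map $\psi_j$ depending only on coordinate $i(j)$.

The partial function $j\mapsto i(j)$ is finite-to-one, because each $\widetilde\Gamma_i$ is finitely generated and $\varphi$ takes values in the restricted product. Hence $(\psi_j)_j$ takes values in $\widetilde\Pi$ and lifts $\varphi$. So $G\to M$ is a cover.

### Step 3. Every surjective cover of $M$ has size at most $2^\lambda$

Consider a surjective cover of $M$ with kernel $K\ne0$. Then $\operatorname{Hom}(A,K)=0$, so $(\dagger)$ applies. In particular, $K$ is torsion-free. By Lemmas 2.2 and 7.1, $K$ is the kernel of a surjective cover $H\to\Pi$. Since $K$ contains $\mathbb Z$, we have $H^*=0$.

Let $z_i\in K$ be the commutator of lifts of the two standard generators of $\mathbb Z^2\le\Gamma_i$. We claim:

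> $(\ddagger)$ A functional on $K$ that kills every $z_i$ is zero.

The classes of these copies of $\mathbb Z^2$ span $H_2(\Pi;\mathbb Q)$. By the five-term sequence, such a functional therefore kills $K\cap[H,H]$. Since $\Pi_{\rm ab}$ has exponent $2$, twice the functional extends to $H$, so it vanishes.

By $(\dagger)$ and $(\ddagger)$, an endomorphism of $K$ is determined by its values on the $z_i$.

For $(n_i)\in\mathbb Z^\lambda$, there is an endomorphism of $\Pi$ that multiplies the translations of $\Gamma_i$ by $n_i$ and fixes each copy of $s$. Its lift to $H$ preserves $K$ and sends $z_i$ to $n_i^2z_i$. Every integer has the form $a^2-b^2+e^2$. Hence for each $m\in\mathbb Z^\lambda$ there is a unique endomorphism of $K$ sending each $z_i$ to $m_iz_i$. This makes $K$ a module over the ring $\mathbb Z^\lambda$.

Let $e_i$ be the coordinate idempotents. By $(\ddagger)$, a functional on $e_iK$ is determined by its value at $z_i$. By $(\dagger)$, if $e_iK\ne0$, then $e_iK=\mathbb Z\oplus K'$. The complement $K'$ has zero dual, so it is zero. Thus each $e_iK$ embeds in $\mathbb Z$, and we obtain a map
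$$\varepsilon:K\to\prod_i e_iK\subseteq\mathbb Z^\lambda .$$

It remains to show that the submodule $L=\ker\varepsilon$ is zero. If it is not, choose $0\ne t\in L^*$ by $(\dagger)$. For $x\in L$, the Łoś–Eda theorem gives a unique finite expansion
$$t(mx)=\sum_{\mathcal U}t_{\mathcal U}(x)\lim\nolimits_{\mathcal U}m\qquad(m\in\mathbb Z^\lambda).$$
By uniqueness, each $t_{\mathcal U}$ is additive and satisfies
$$t_{\mathcal U}(mx)=(\lim\nolimits_{\mathcal U}m)\,t_{\mathcal U}(x). \tag{7}$$
Choose $\mathcal U$ with $t_{\mathcal U}\ne0$. It is nonprincipal, since $e_iL=0$ for every $i$.

The functional $\lim_{\mathcal U}\circ\,\varepsilon$ kills every $z_i$, so it vanishes. Thus for every $x\in K$ there is $J\in\mathcal U$ with $1_Jx\in L$. Define
$$t'(x)=t_{\mathcal U}(1_Jx).$$
By (7), this does not depend on $J$, and it defines a functional on $K$ extending $t_{\mathcal U}$. It kills each $z_i$, since we may choose $J$ with $i\notin J$. This contradicts $(\ddagger)$.

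Hence $K$ embeds in $\mathbb Z^\lambda$. The surjective covers of $M$ therefore form a set, while Step 2 gives one of size $2^\lambda>|M|^{\aleph_0}$. This proves Theorem D. ∎

**Remaining questions.** Theorem D concerns covers with prescribed image. I do not know whether the dichotomy for all covers of $M$ taken together can also fail. I also do not know whether $\mathsf F$ can be removed from Theorem A for countable groups, or from Theorem B for uncountable groups.
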